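\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-2}
\usepackage{bm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Weak gravitational flexion in arbitrary spacetimes:\\ A sharp test for exotic lenses}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Tangential shear together with outward-pointing $\F$-flexion has been proposed as a unique signature of exotic lenses such as the Ellis wormhole. We show that two ordinary point masses at different distances produce the same pattern, and we derive a test that ordinary matter cannot pass. We first find, in closed form, the most negative convergence that the null energy condition allows for a given reduced shear $g$ and logarithmic lens depth $L$. The bound is nonperturbative and is approached by a row of point masses. It reads $\kappa\ge-L|g|^2/(4+2L)$ at lowest order, and it contains the thin-lens condition $\kappa\ge0$ and the focusing theorem as limits. We then show that the outward flexion, integrated outside any ring of primary images, cannot exceed an explicit threshold that is of second order in the shear. No symmetry, thin-lens or Born approximation is assumed. The threshold is sharp, and any excess is a lower bound on the negative null energy along the line of sight. Every power-law lens with negative convergence exceeds it at large enough radius, and the Ellis lens does so everywhere outside its Einstein ring if $L\le4\ln(3/2)$.
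\end{abstract}

\maketitle

\section{Introduction}

Gravitational lensing responds to spacetime curvature whatever its source, and so it can be used to search for matter that violates the classical energy conditions. The standard example is the Ellis wormhole \cite{Ellis,MT}. Its microlensing light curves contain intervals of demagnification \cite{Abe}. This effect extends to a family of lenses whose deflection falls as the $n$th power of the impact parameter \cite{Kitamura}, for which the signed magnification sums \cite{TH} and the shear \cite{Izumi} are also known.

Flexion, the gradient of the shear, carries further information about a lens \cite{GB,Bacon,SE}. Its propagation has been formulated in general spacetimes \cite{Clarkson15,Clarkson26}, and new estimators continue to be developed \cite{GradFlex}. In Ref.~\cite{Arena}, Arena computed the flexion of the power-law family and found that the Ellis lens combines tangential shear, anti-radial $\F$-flexion and radial $\G$-flexion. It was suggested there that only an exotic lens can do this. That comparison is made among thin, circular, power-law lenses. To establish that an observed lens is exotic, one must instead exclude \emph{every} arrangement of ordinary matter.

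Two general lensing constraints are available for this purpose. A single thin lens of ordinary matter has convergence $\kappa\ge0$, which underlies aperture densitometry \cite{Fahlman,Kaiser}. In any spacetime obeying the null energy condition (NEC), a beam that has not passed a conjugate point has magnification $\mu\ge1$ relative to an empty beam. This is the focusing theorem \cite{Schneider84,SS92,SSE}. (A related test uses parallax distances \cite{KS}.) The first constraint does not survive the coupling between lens planes \cite{SEF,BL}. The second is blind to both the shear and the depth of the lens, and it requires a magnification measurement.

In this work we obtain the optimal constraint for every depth, which to our knowledge was not known between these two extremes, and we turn it into a test on image shapes. Section~\ref{sec:form} sets up the formalism and gives an ordinary lens with the Ellis pattern. In Sec.~\ref{sec:ray} we derive the sharp bound on the convergence, Eq.~\eqref{eq:main1}, and show that flexion at a single image obeys no further constraint. In Sec.~\ref{sec:ring} we derive the threshold for integrated flexion, Eq.~\eqref{eq:main2}, and apply it to exotic lenses. Section~\ref{sec:con} gives our conclusions.

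\section{Gravitational lensing in a general metric}\label{sec:form}

\subsection{The Jacobi map}

We set Newton's constant and the speed of light to one. Follow a light ray with tangent $k^\mu$ backward from the observer. Its affine parameter $v$ is normalized to measure distance near the observer, and the source lies at $v_s$. The $2\times2$ Jacobi matrix obeys \cite{SSE,SEF}
\begin{equation}
 \frac{d^2\mathcal D}{dv^2}=-\mathcal R\,\mathcal D,\qquad
 \mathcal D(0)=0,\qquad \frac{d\mathcal D}{dv}(0)=\bm 1 .
\end{equation}
The tidal matrix $\mathcal R$ is symmetric, and $\tr\mathcal R=R_{\mu\nu}k^\mu k^\nu=8\pi T_{kk}$, where $T_{kk}=T_{\mu\nu}k^\mu k^\nu$. The NEC gives $T_{kk}\ge0$. The trace-free part of $\mathcal R$ comes from the Weyl tensor. We call a ray \emph{primary} if it has no conjugate point, so that $\det\mathcal D>0$ for $0<v\le v_s$.

It is convenient to use the variables
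\begin{equation}
 x=\frac1v-\frac1{v_s},\qquad M=\frac{\mathcal D}{v},
\end{equation}
which place the source at $x=0$ and the observer at $x=\infty$. With a prime denoting $d/dx$,
\begin{equation}\label{eq:jacobi}
 M''=-(\rho\bm 1+\mathcal W)M,\qquad \rho=4\pi v^4T_{kk}.
\end{equation}
Here $\mathcal W$ is the trace-free part of $v^4\mathcal R$, with eigenvalues $\pm\Psi$, $\Psi\ge0$. As $x\to\infty$ we have $M\to\bm 1$, $M'=O(x^{-3})$ and $\rho,\Psi=O(x^{-4})$.

The distortion matrix relative to the empty beam is $\A=M(0)$. We define $\kappa$ and $|g|$ by writing its singular values as $(1-\kappa)(1\pm|g|)$. These are the usual convergence and reduced shear once any image rotation has been removed. With $\mu=1/\det\A$ and $\ell=\artanh|g|$, the singular values are $\mu^{-1/2}e^{\pm\ell}$, and
\begin{equation}\label{eq:kmu}
 \ln(1-\kappa)=-\tfrac12\ln\mu+\ln\cosh\ell .
\end{equation}

\subsection{Weak lensing formalism}

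On a small patch of sky, let $\bm\theta=\theta e^{i\phi}$ and $\bm\beta$ be the complex image and source positions. We make the flat-sky approximation, in which $\A$ is the Jacobian of a plane map $\bm\beta(\bm\theta)$:
\begin{equation}\label{eq:beltrami}
 d\bm\beta=a\,(d\bm\theta-g\,d\bm\theta^*),\qquad |a|=1-\kappa .
\end{equation}
The phase of $a$ is the image rotation, which we leave arbitrary. Thus $-g$ is the Beltrami coefficient of the lens map \cite{SK,Straumann}.

With $\partial=\partial_1+i\partial_2$ and $\gamma=(1-\kappa)g$, the flexions of a lens without rotation are $\F=\partial\kappa$ and $\G=\partial\gamma$ \cite{Bacon}. The observable quantities are the reduced flexions
\begin{equation}
 F=\partial^*g,\qquad G=\partial g ,
\end{equation}
called $G_1$ and $G_3$ in Ref.~\cite{SE}. They agree with $\F$ and $\G$ at first order. We write
\begin{equation}
 \hat g=g_t+ig_\times=-ge^{-2i\phi},\qquad F_r={\rm Re}\,(Fe^{-i\phi}).
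\end{equation}
Tangential shear has $g_t>0$, and anti-radial (outward) flexion has $F_r>0$.

\subsection{Lenses with depth}

Consider a slab $0<x_1\le x\le x_2<\infty$ along the ray. We define its depth $L$, and a related fraction $b$, by
\begin{equation}
 L=\ln(x_2/x_1),\qquad b=1-e^{-L}.
\end{equation}
For example, the middle third of the line of sight has $L=\ln4$. The negative null energy on the ray and the tidal field outside the slab are measured by
\begin{align}
 \kappa_-&=\int_0^\infty x\max(-\rho,0)\,dx\nonumber\\
 &=4\pi\int_0^{v_s}\frac{v(v_s-v)}{v_s}\max(-T_{kk},0)\,dv,\\
 \gamma_{\rm out}&=\int_0^{x_1}x\Psi\,dx+\int_{x_2}^\infty x\Psi\,dx .
\end{align}
Both carry the standard lensing kernel. We call a ray \emph{ordinary at depth $L$} if $\kappa_-=\gamma_{\rm out}=0$ for some slab of that depth. Matter obeying the NEC, such as a smooth cosmological background, may lie anywhere along such a ray. The value $L=\infty$ means that the Weyl curvature is unrestricted, and we then set $\gamma_{\rm out}=0$.

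A simple example is a row of point masses $m_j/4$ on the optical axis, at positions $x_j$. In our variables, the multiplane lens equation \cite{SEF} for the angular position $Y(x)$ of a ray is
\begin{equation}\label{eq:multi}
 Y''=-\sum_j\frac{m_j}{Y^*}\,\delta(x-x_j),
\end{equation}
with $Y(\infty)=\bm\theta$ and $Y(0)=\bm\beta$. For two masses, the system studied in Ref.~\cite{WAE}, put $E_j=m_jx_j$ and $\theta_*^2=bE_2$. Then
\begin{equation}
 \beta=\theta-\frac{E_2}{\theta}-\frac{E_1\theta}{\theta^2-\theta_*^2}.
\end{equation}
Outside the outermost Einstein ring, the eigenvalues $\beta/\theta$ and $d\beta/d\theta$ give $\gamma=-\gamma_te^{2i\phi}$ and
\begin{equation}\label{eq:two}
 \kappa=-\frac{E_1\theta_*^2}{(\theta^2-\theta_*^2)^2},\qquad
 \gamma_t=\frac{E_2}{\theta^2}+\frac{E_1}{\theta^2-\theta_*^2}-\kappa .
\end{equation}
The convergence is negative and increasing, while $\gamma_t$ is positive and decreasing. Hence $\F=(d\kappa/d\theta)e^{i\phi}$ and $\G=(2\gamma_t/\theta-d\gamma_t/d\theta)e^{3i\phi}$ both have positive amplitude. This is the Ellis pattern of Ref.~\cite{Arena}, with a negative convergence, at every radius outside the ring. The rays nevertheless travel through vacuum past two positive masses. A valid test must therefore use the size of the signal as well as its direction.

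\section{Convergence and shear in thick lenses}\label{sec:ray}

\subsection{Integrating the optical equations}

Consider a primary ray with continuous curvature. The matrix $S=M'M^{-1}$ is symmetric, because the Wronskian $M^TM'-M'^TM$ is constant and vanishes at infinity. Write $S=p\bm 1+\sigma$, where $\sigma$ is trace-free with eigenvalues $\pm s$, $s\ge0$. Equation~\eqref{eq:jacobi} becomes the Sachs system
\begin{equation}
 -p'=p^2+s^2+\rho,\qquad -\sigma'=2p\sigma+\mathcal W .
\end{equation}
The norm $s$ of $\sigma$ is locally Lipschitz. Almost everywhere it obeys $-s'=2ps+\eta$, with $|\eta|\le\Psi$. The eigenvalues $p_\pm=p\pm s$ of $S$ therefore satisfy
\begin{equation}\label{eq:ricc}
 -p_\pm'=p_\pm^2+\rho\pm\eta .
\end{equation}

We have $(\ln\det M)'=2p$. The matrix $\hat M=M/\sqrt{\det M}$ obeys $\hat M'=\sigma\hat M$, and $\hat M(0)$ has norm $e^\ell$. Integrating the first relation and applying Gr\"onwall's inequality to the second,
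\begin{equation}
 \tfrac12\ln\mu=\int_0^\infty p\,dx,\qquad \ell\le\int_0^\infty s\,dx .
\end{equation}
Now fix $0\le q<1$ and let $\nu_\pm=(1\mp q)/2$. Since $\nu_+p_++\nu_-p_-=p-qs$,
\begin{equation}\label{eq:start}
 q\ell-\tfrac12\ln\mu\le-\sum_\pm\int_0^\infty\nu_\pm p_\pm\,dx .
\end{equation}

We estimate the right-hand side by integrating Eq.~\eqref{eq:ricc} against weights. This is a classical device for Riccati equations, also used in singularity theorems \cite{FG}. Let $w_\pm(x)$ be continuous, piecewise smooth and positive for $x>0$, with $w_\pm(0)=0$ and at most linear growth. The boundary terms vanish on integrating by parts, so
\begin{equation}
 \int_0^\infty w_\pm'p_\pm\,dx=\int_0^\infty w_\pm(p_\pm^2+\rho\pm\eta)\,dx .
\end{equation}
Add the difference of the two sides to Eq.~\eqref{eq:start} and complete the square,
\begin{equation}
 (w_\pm'-\nu_\pm)p_\pm-w_\pm p_\pm^2\le\frac{(w_\pm'-\nu_\pm)^2}{4w_\pm}.
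\end{equation}
We obtain
\begin{align}
 q\ell-\tfrac12\ln\mu&\le H-\int_0^\infty(w_++w_-)\rho\,dx\nonumber\\
 &\quad+\int_0^\infty|w_--w_+|\,\Psi\,dx,\label{eq:dual}\\
 H&=\sum_\pm\int_0^\infty\frac{(w_\pm'-\nu_\pm)^2}{4w_\pm}\,dx .
\end{align}

\subsection{The bound on the convergence}

The two weights should coincide inside the slab, where $\Psi$ is arbitrary. For a constant $c\ge0$, let
\begin{equation}
 f(x)=(1+c)x-\frac c2\Big(x_1+\frac{x^2}{x_2}\Big),\qquad P=1+\frac{bc}{2},
\end{equation}
so that $f(x_1)=Px_1$ and $f(x_2)=Px_2$. We choose
\begin{equation}\label{eq:weights}
 w_\pm=\begin{cases}
 \nu_\pm x\,(1-x/x_1)+Px^2/(2x_1), & x\le x_1,\\
 f(x)/2, & x_1\le x\le x_2,\\
 Px_2/2+\nu_\pm(x-x_2), & x\ge x_2 .
 \end{cases}
\end{equation}
These are continuous and positive, and inspection of each region gives
\begin{equation}\label{eq:wbounds}
 x\le w_++w_-\le(1+c)x,\qquad 0\le w_--w_+\le qx .
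\end{equation}

The region $x>x_2$ contributes nothing to $H$. For $x<x_1$, write $w_\pm=x(\nu_\pm+r_\pm x)$, with $r_\pm=(P/2-\nu_\pm)/x_1$. This region contributes
\begin{equation}\label{eq:H1}
 \sum_\pm\int_0^{x_1}\frac{r_\pm^2x\,dx}{\nu_\pm+r_\pm x}=P-1-\ln P+h_0(q),
\end{equation}
where
\begin{equation}
 h_0(q)=\tfrac12\big[(1+q)\ln(1+q)+(1-q)\ln(1-q)\big].
\end{equation}
In the slab the integrand is $[(f'-1)^2+q^2]/(4f)$.

We now take $c$ to be the nonnegative root of $bc^2+2c=q^2$. Then $c<1/2$, and
\begin{equation}\label{eq:fid}
 f'^2+\frac{2cf}{x_2}=1+q^2,\qquad P=\frac{1+\sqrt{1+bq^2}}{2}.
\end{equation}
The slab integrand becomes $(1+q^2-f')/(2f)-c/(2x_2)$. Its integral is
\begin{equation}\label{eq:H2}
 (1+q^2)I-\frac L2-(P-1),\qquad I\equiv\int_{x_1}^{x_2}\frac{dx}{2f}.
\end{equation}
For $q>0$, Eq.~\eqref{eq:fid} gives $dx/(2f)=-df'/(1+q^2-f'^2)$, where $f'$ runs from $\sqrt{1+bq^2}$ to $1$. Therefore
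\begin{equation}\label{eq:I}
 I=\frac{1}{\sqrt{1+q^2}}\left[\frac L2+\ln\frac{\sqrt{1+q^2}+\sqrt{1+bq^2}}{\sqrt{1+q^2}+1}\right],
\end{equation}
which also holds at $q=0$. Adding Eqs.~\eqref{eq:H1} and \eqref{eq:H2}, we find that $H$ equals
\begin{equation}\label{eq:h}
 h_L(q)=h_0(q)+(1+q^2)I-\frac L2-\ln P .
\end{equation}

By Eq.~\eqref{eq:wbounds}, the last two terms of Eq.~\eqref{eq:dual} sum to at most $\frac32\kappa_-+\gamma_{\rm out}$. We optimize over $q$ by defining
\begin{equation}\label{eq:B}
 \ln B_L(|g|)=\ln\cosh\ell+\inf_{0\le q<1}\big[h_L(q)-q\ell\big].
\end{equation}
For $L=\infty$ we simply use $q=0$ and $w_\pm=x/2$. Then $H$ and the Weyl term both vanish, and we set $B_\infty=\cosh\ell=(1-|g|^2)^{-1/2}$. With Eq.~\eqref{eq:kmu}, this proves our first result.

\medskip\noindent\textbf{Result 1.} \emph{On every primary ray of every spacetime, and for every slab of depth $L$,}
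\begin{equation}\label{eq:main1}
 \ln\frac{1-\kappa}{B_L(|g|)}\le\tfrac32\kappa_-+\gamma_{\rm out}.
\end{equation}
\emph{In particular, $1-\kappa\le B_L(|g|)$ if the ray is ordinary at depth $L$.}
\medskip

The last statement also covers thin lens planes. Smoothing the delta functions preserves $\rho\ge0$ and changes $M$ and $L$ by arbitrarily small amounts, and $h_L(q)$ is continuous in $L$.

\subsection{The extremal lens}\label{sec:ext}

The squares dropped in deriving Eq.~\eqref{eq:dual} vanish when $p_\pm$ equals $\bar p_\pm=(w_\pm'-\nu_\pm)/(2w_\pm)$, that is,
\begin{equation}
 \bar p_\pm=\begin{cases}
 r_\pm/(\nu_\pm+r_\pm x), & x<x_1,\\
 (f'-1\pm q)/(2f), & x_1<x<x_2,\\
 0, & x>x_2 .
 \end{cases}
\end{equation}
Outside the slab, $-\bar p_\pm'=\bar p_\pm^2$. Inside it, Eq.~\eqref{eq:fid} gives
\begin{equation}
 -\bar p_\pm'-\bar p_\pm^2=\frac{2cf/x_2+f'^2-(1\mp q)^2}{4f^2}=\pm\frac{q}{2f^2}.
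\end{equation}
As $x$ decreases through either end $x_j$, $\bar p_\pm$ jumps by $\pm q/(2Px_j)$. Thus $\bar p_\pm$ solves Eq.~\eqref{eq:ricc} in vacuum, with $\eta$ equal to
\begin{equation}\label{eq:Psibar}
 \bar\Psi=\frac{q}{2f^2}\,\chi_{\rm slab}+\frac{q}{2P}\sum_{j=1}^2\frac{\delta(x-x_j)}{x_j}\ \ge0,
\end{equation}
where $\chi_{\rm slab}$ is the indicator function of the slab. The matrix $M={\rm diag}(M_+,M_-)$, with $M_\pm=\exp(-\int_x^\infty\bar p_\pm)>0$, satisfies $M_\pm''=\mp\bar\Psi M_\pm$. It describes a primary ray that is ordinary at depth $L$.

Direct integration gives
\begin{equation}
 \int_0^\infty\bar p_\pm\,dx=\ln\frac{P}{1\mp q}+\frac L2-(1\mp q)I .
\end{equation}
Half the difference and half the sum of these two integrals yield
\begin{equation}\label{eq:param}
 \ell=\artanh q+qI,\qquad \mu=\frac{P^2e^{L-2I}}{1-q^2}.
\end{equation}
Hence $q\ell-\frac12\ln\mu=h_L(q)$. Together with Result~1, this shows that the ray has $1-\kappa=B_L(|g|)$. As $q$ runs over $[0,1)$, $\ell$ takes every value in $[0,\infty)$. Equations~\eqref{eq:I} and \eqref{eq:param} therefore give the exact minimum magnification for every shear and depth.

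This extremal lens can be built from point masses. Approximate $\bar\Psi$ weakly by finite sums $\sum_j\Psi_j\delta(x-x_j)$, with positive $\Psi_j$ and all planes in the slab. The corresponding $M_\pm$ solve Volterra equations and converge uniformly on the lens interval $[0,x_2]$. Given any radius $\theta_0$, choose
\begin{equation}\label{eq:masses}
 m_j=\Psi_j\,\theta_0^2\,M_+(x_j)^2>0 .
\end{equation}
Then $Y=\theta_0M_+$ solves Eq.~\eqref{eq:multi}. Its tangential and radial derivatives are $Y/\theta_0=M_+$ and $\partial Y/\partial\theta=M_-$. So a row of positive point masses comes arbitrarily close to the bound, at any chosen radius.

The bound is sharp in exact general relativity as well. Any smooth $\mathcal R(v)$ occurs along the central ray of the plane wave $ds^2=-2\,dv\,dV-\mathcal R_{ij}X^iX^jdv^2+dX^idX^i$. A smoothed version of Eq.~\eqref{eq:Psibar} gives a vacuum solution.

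\subsection{Discussion of convergence and flexion behavior}

\subsubsection{Limiting cases}

As $L\to0$ we have $h_L\to h_0$, the optimal $q$ is $|g|$, and $B_L\to1$. This recovers $\kappa\ge0$. For large $L$ we use $I\ge L/(2\sqrt2)$, so that $q\le2\sqrt2\,\ell/L$ in Eq.~\eqref{eq:param}. Since $h_L\ge0$, the minimum magnification obeys $0\le\frac12\ln\mu\le q\ell\to0$. Thus $B_L\to B_\infty$, which is the focusing theorem. We see that the focusing theorem cannot be improved by a knowledge of the shear unless the depth is limited.

For small shear, $h_L=(2+L)q^2/4+O(q^4)$, and ordinary rays obey
\begin{equation}\label{eq:weak}
 \kappa\ge-\frac{L}{4+2L}\,|g|^2+O(|g|^4).
\end{equation}
For comparison, the two masses of Eq.~\eqref{eq:two} with $E_1=E_2$ give $\kappa\simeq-b|g|^2/4$. The two coefficients agree through order $L^2$.

A simple bound for all $|g|$ follows from the weights \eqref{eq:weights} with $c=0$, for which $H=h_0(q)+Lq^2/4$. Taking $q=|g|$ in Eq.~\eqref{eq:dual} shows that ordinary rays obey $\ln(1-\kappa)\le L|g|^2/4$. Because $B_L$ is attained,
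\begin{equation}\label{eq:simple}
 \ln B_L(|g|)\le L|g|^2/4 .
\end{equation}

\subsubsection{Flexion at a single image}

One might hope that $F$ and $G$ obey further constraints. They do not. Let $|g|<1$ and $0<t<1$, and suppose we want $1-\kappa=tB_L(|g|)$.

Start from the extremal ray with this $|g|$. It has $M_\pm(0)=M_\pm(x_1)(1-x_1\bar p_\pm)$, where $\bar p_\pm$ is evaluated just below $x_1$. To the plane at $x_1$, add a diagonal tidal matrix with positive entries $(1-t)(1-x_1\bar p_\pm)/x_1$. This multiplies $\A$ by $t$ and gives that plane a positive trace. Next replace the rest of the lens by finitely many point masses, and readjust the plane at $x_1$ to keep $\A$ exactly fixed. For a fine enough approximation its trace remains positive. Such a plane is realized by a smooth positive bump of mass centered on the ray, plus a point mass off the ray. Rotating the whole lens sets the phase of $g$.

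Now add to the deflection potential of this plane a homogeneous cubic $U$, centered on the ray and smoothly cut off at a radius $\epsilon$. The surface density changes by $O(\epsilon)$ and so stays nonnegative. Measuring $\bm\beta$ from the source, the lens map changes at leading order by
\begin{equation}
 \delta\bm\beta=-x_1(\nabla U)(N\bm\beta),\qquad N=M(x_1)M(0)^{-1},
\end{equation}
where $N$ is diagonal and positive. The matrix $\A$ is unchanged, and $(F,G)$ changes linearly in $U$.

If $(F,G)$ does not change, then neither does the Beltrami coefficient to first order. So $\delta\bm\beta$ is holomorphic, $\delta\bm\beta=z\bm\beta^2$ for some constant $z$. Its Jacobian times $N^{-1}$ is a Hessian and must be symmetric. This requires ${\rm Im}(z\bm\beta)\tr N^{-1}=0$ for all $\bm\beta$, so $z=0$ and $U=0$. The map from the four real coefficients of $U$ to the four real components of $(F,G)$ is thus injective, and hence onto. We have shown the following.

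\medskip\noindent\textbf{Result 2.} \emph{Let $0<L<\infty$. Any values of $(\kappa,g,F,G)$ with $|g|<1$ and $0<1-\kappa<B_L(|g|)$ occur at a primary image of a lens made of finitely many planes of nonnegative mass within a slab of depth $L$.}
\medskip

Apart from its boundary, then, Result~1 describes exactly which local data ordinary matter can produce.

\section{Integrated flexion in arbitrary spacetimes}\label{sec:ring}

Result~1 involves $\kappa$, which is not observable from shapes. We now eliminate it in favor of the flexion field outside a ring $\theta=\theta_0$. We assume that on $\theta\ge\theta_0$
\begin{enumerate}
\item[(i)] the lens map is twice continuously differentiable and one-to-one, with $a\ne0$ and $|g|<1$;
\item[(ii)] $g\to0$ and $|\bm\beta|/\theta\to\lambda>0$ uniformly as $\theta\to\infty$, and $\int^\infty\av{|g|}d\theta/\theta<\infty$.
\end{enumerate}
Angle brackets denote averages over $\phi$. For an isolated lens in flat space, $\lambda=1$. In cosmology, $\lambda$ is the background angular diameter distance divided by the empty-beam distance $v_s$. Some input of this kind is unavoidable, since rescaling $\bm\beta$ leaves all shapes unchanged \cite{Falco}.

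Our observable is the integrated outward flexion,
\begin{equation}
 \Phi=\int_{\theta_0}^\infty\av{F_r}d\theta .
\end{equation}
In polar coordinates $\av{F_r}=-(d/d\theta+2/\theta)\av{g_t}$, so that
\begin{equation}\label{eq:Phi}
 \Phi=\av{g_t}_0-2\int_{\theta_0}^\infty\av{g_t}\frac{d\theta}{\theta},
\end{equation}
where the subscript $0$ refers to the ring. At first order, and for $\lambda=1$, this is the aperture relation $\Phi=-\av{\kappa}_0$ \cite{Fahlman,Kaiser}. We need a replacement that holds at all orders.

\subsection{Case 1: Lenses without symmetry}

The ring maps to a smooth closed curve $\Gamma$ in the source plane. By (i) and (ii), its exterior maps onto the exterior of $\Gamma$. We bound the length of $\Gamma$ from below by the length-area method of quasiconformal mapping \cite{Ahlfors,RW}.

Let $\omega(\zeta)=C\zeta+O(1)$, with $C>0$, be the conformal map from $|\zeta|>1$ onto the exterior of $\Gamma$. Since $\Gamma$ is twice continuously differentiable, $d\omega/d\zeta$ extends continuously to $|\zeta|=1$ \cite{Pommerenke}. Its mean over that circle is $C$, and the mean of its modulus is ${\rm length}(\Gamma)/2\pi$. Equation~\eqref{eq:beltrami} gives $|\partial_\phi\bm\beta|=\theta(1-\kappa)|1-\hat g|$, so
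\begin{equation}\label{eq:length}
 C\le\theta_0\av{(1-\kappa)|1-\hat g|}_0 .
\end{equation}

Next let $u=\ln|\zeta|$, regarded as a function of $\bm\beta$. It vanishes on $\Gamma$. On the image of a large circle $\theta=R$ it equals $u_R+o(1)$ uniformly, where $u_R=\ln(\lambda R/C)$. Integrating along radii and averaging,
\begin{equation}\label{eq:radial}
 u_R+o(1)\le\int_{\theta_0}^R\av{|\nabla u|\,|\partial_\theta\bm\beta|}d\theta .
\end{equation}
By Eq.~\eqref{eq:beltrami},
\begin{equation}
 |\partial_\theta\bm\beta|^2=K\det\A,\qquad K=\frac{|1+\hat g|^2}{1-|g|^2}.
\end{equation}
The Cauchy--Schwarz inequality bounds the square of the right-hand side of Eq.~\eqref{eq:radial} by
\begin{equation}
 \int_{\theta_0}^R\av{|\nabla u|^2\det\A}\theta\,d\theta\ \int_{\theta_0}^R\av{K}\frac{d\theta}{\theta}.
\end{equation}
The first factor is $1/2\pi$ times the Dirichlet integral of $u$ over the image of the annulus. By the maximum principle, that image lies in $0\le u\le u_R+o(1)$. The Dirichlet integral is conformally invariant, and evaluating it in the $\zeta$ plane shows that the first factor is at most $u_R+o(1)$. The second factor is $\ln(R/\theta_0)+Z+o(1)$, where
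\begin{equation}
 Z=\int_{\theta_0}^\infty\av{K-1}\frac{d\theta}{\theta}
\end{equation}
converges by (ii). Dividing by the bound on the first factor gives $u_R\le\ln(R/\theta_0)+Z+o(1)$. Letting $R\to\infty$ and using Eq.~\eqref{eq:length},
\begin{equation}\label{eq:cap}
 \ln\lambda-Z\le\ln\frac{C}{\theta_0}\le\ln\av{(1-\kappa)|1-\hat g|}_0 .
\end{equation}

It remains to express $Z$ through the flexion. We have the identity
\begin{equation}
 K-1=2g_t+\frac{2|g|^2(1+g_t)}{1-|g|^2},
\end{equation}
and Eq.~\eqref{eq:Phi} gives the integral of the first term. Define the threshold
\begin{align}
 T_L&=\av{g_t}_0+\ln\av{B_L(|g|)\,|1-\hat g|}_0\nonumber\\
 &\quad+2\int_{\theta_0}^\infty\av{\frac{|g|^2(1+g_t)}{1-|g|^2}}\frac{d\theta}{\theta},\label{eq:T}
\end{align}
which depends only on the reduced shear. Inserting Result~1 in Eq.~\eqref{eq:cap} gives our main result.

\medskip\noindent\textbf{Result 3.} \emph{Suppose that (i) and (ii) hold and that the rays on the ring $\theta=\theta_0$ are primary. Then}
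\begin{equation}\label{eq:main2}
 \Delta_L\equiv\Phi+\ln\lambda-T_L\le\sup_{\rm ring}\big(\tfrac32\kappa_-+\gamma_{\rm out}\big).
\end{equation}
\emph{If these rays are ordinary at depth $L$, then $\Delta_L\le0$. If $\Delta_\infty>0$, the NEC is violated on at least one of them, whatever the Weyl curvature.}
\medskip

No energy condition is needed on the rays inside or outside the ring, so the center of the lens may contain caustics or horizons. When $\gamma_{\rm out}=0$, the data force $\sup\kappa_-\ge2\Delta_L/3$, which is a lower bound on the amount of exotic matter.

\subsection{Case 2: Circular lenses}

Suppose that $\bm\beta=\beta(\theta)e^{i\phi}$. Then $K=d\ln\beta/d\ln\theta$, so $Z=\ln[\lambda\theta_0/\beta(\theta_0)]$. Also $(1-\kappa)|1-\hat g|=\beta/\theta$. Both inequalities in Eq.~\eqref{eq:cap} are then equalities, and
\begin{equation}\label{eq:circ}
 \Delta_L=\ln\frac{1-\kappa(\theta_0)}{B_L(|g(\theta_0)|)} .
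\end{equation}
For circular lenses, nothing is lost in passing from Result~1 to image shapes.

This also shows that the threshold is sharp. Take the row of point masses in Eq.~\eqref{eq:masses}. As long as $Y>0$, Eq.~\eqref{eq:multi} implies $\partial Y/\partial\theta\ge1$. Every ray with $\theta\ge\theta_0$ therefore stays outside the ray at $\theta_0$ and is primary. At large radius $\beta/\theta\to1$ and $g=O(\theta^{-2})$, so (i) and (ii) hold with $\lambda=1$. For any $\theta_0$, $L$ and $|g(\theta_0)|$, these ordinary lenses bring $\Delta_L$ arbitrarily close to zero.

\subsection{Discussion of lensing signatures}

\subsubsection{Signatures of ordinary matter}

The terms linear in $g$ cancel in Eq.~\eqref{eq:T}. Expanding to second order,
\begin{align}
 T_L&\simeq\tfrac12\av{g_\times^2}_0-\tfrac12\av{g_t}_0^2+\frac{L}{4+2L}\av{|g|^2}_0\nonumber\\
 &\quad+2\int_{\theta_0}^\infty\av{|g|^2}\frac{d\theta}{\theta}.
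\end{align}
An isolated lens of ordinary matter can thus produce net outward flexion, but only at second order in the shear. This holds however asymmetric or deep the lens may be.

\subsubsection{Signatures of exotic matter}

Consider now the family of Refs.~\cite{Kitamura,Izumi,Arena}, with $n>-1$ and $\lambda=1$:
\begin{equation}
 \beta=\theta(1-\varsigma y),\qquad y=(\theta_E/\theta)^{n+1},\qquad \varsigma=\pm1 .
\end{equation}
The sign $\varsigma=+1$ describes attraction, and the Ellis lens has $n=2$, $\varsigma=+1$. The eigenvalues of $\A$ are $1-\varsigma y$ and $1+\varsigma ny$. The convergence is negative when $\varsigma(n-1)>0$. In that case (i) and (ii) hold for $\theta_0>\theta_E$, and $-\kappa=\xi|\gamma|$ with $\xi=|n-1|/(n+1)$. Equation~\eqref{eq:circ} becomes
\begin{equation}\label{eq:exotic}
 \Delta_L=-\ln(1-\xi|g|)-\ln B_L(|g|).
\end{equation}
The first term is of \emph{first} order in the shear, and this is what ordinary matter cannot imitate.

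With no limit on the depth, $\Delta_\infty=\frac12\ln\det\A$. This is positive exactly when $ny<|n-1|$, which always holds at large enough radius. The shape field of every such lens is therefore incompatible with the NEC on primary rays. For the Ellis lens the condition is $\theta_0>2^{1/3}\theta_E$, and the largest excess is $\frac12\ln(9/8)\simeq0.059$, reached at $y=1/4$.

A limit on the depth strengthens the test. By Eq.~\eqref{eq:simple}, $\Delta_L>0$ whenever $L|g|\le4\xi$. For the Ellis lens, $\xi=1/3$, and $|g|=3y/(2+y)$ increases to one at the Einstein ring. The function $-\ln(1-|g|/3)/|g|^2$ decreases on $0<|g|\le1$ to the value $\ln(3/2)$. Hence
\begin{equation}
 \Delta_L>0\ \ \text{for all }\theta_0>\theta_E\quad\text{if}\quad L\le4\ln\tfrac32\simeq1.62 .
\end{equation}
This range of depths includes the entire middle third of the line of sight. The test then succeeds also for $\theta_E<\theta_0<2^{1/3}\theta_E$, where the images are magnified and the focusing theorem is satisfied. In the limit $\theta_0\to\theta_E$ the excess is at least $\ln(3/2)-L/4$, which exceeds $0.15$ for $L\le1$. The larger margin matters in cosmology, where $\ln\lambda$ is negative and $\gamma_{\rm out}$ need not vanish.

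\section{Conclusions}\label{sec:con}

We have shown that the directions of shear and flexion cannot identify an exotic lens. Two point masses reproduce the Ellis pattern, and flexion at a single image can take any value. What ordinary matter does limit is the convergence at a given shear. We have found that limit exactly, for every lens depth, along with the lenses that saturate it. It leads to a sharp threshold on the integrated outward flexion, valid without symmetry and at all orders in the lens strength. The excess over the threshold bounds the negative null energy from below. Only geodesic deviation enters the derivation, so the results hold in any metric theory of gravity if $8\pi T_{kk}$ is read as $R_{\mu\nu}k^\mu k^\nu$.

The test has limitations. Result~3 uses the flat-sky lens map, a single source distance, the normalization $\lambda$ and shapes out to large radius. It applies to primary rays, and we have not considered measurement noise. It is also one-sided: $\Delta_L\le0$ does not prove that a lens is ordinary. A negative point mass, for example, passes the test, because the observed rays do not cross it. Our sharpness statement concerns one ring at a time, and we have not characterized the complete shape fields that ordinary matter can produce.

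\end{document}
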